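# The maximum diameter of independent set reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many moves can be needed to transform one independent set of size $k$ in an $n$-vertex graph into another? We show that for every fixed $k\ge2$ the answer is $n^{k-1-o(1)}$, under both token jumping and token sliding. This proves a conjecture of Bousquet, Durain, Pierron and Thomassé and its extension to all $k$. More generally, the answer is $(n/k)^{(1+o(1))(k-1)}$ whenever $k=o(n)$. For token jumping with $n^{1/2+\varepsilon}\le k=o(n)$ we also find the constant in the base: the answer is $\big((1+o(1))\,n/(ek)\big)^k$.

## 1. Introduction

A *configuration* in a graph $G$ is an independent set of size $k$, viewed as a set of tokens. A *jump* moves one token to another vertex so that the result is again a configuration. A *slide* is a jump along an edge of $G$. Let $D(n,k)$ be the largest finite jump distance between two configurations of an $n$-vertex graph. Let $S(n,k)$ be the same quantity for slides. Throughout, $m=n/k$.

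### Previous results

Bousquet, Durain, Pierron and Thomassé [3] proved that $D(n,2)=n-2$ and $D(n,k)\le\binom n{k-1}$. For fixed $k\ge3$ they proved
$$n^{2\lfloor k/3\rfloor}e^{-O_k(\sqrt{\log n})}\le D(n,k)=o(n^{k-1}),\qquad D(n,k)=\Omega_k(n^{\lfloor k/2\rfloor}).$$
These bounds determine the exponent only for $k\le3$. The authors conjectured that $D(n,4)=n^{3-o(1)}$, a case in which no superquadratic lower bound was known. They also suggested that $D(n,k)=n^{k-1-o(1)}$ might hold in general.

Their evidence was a theorem of Gowers and Janzer [6], which gives graphs with $n^{k-1-o(1)}$ configurations, none of which admits a jump. They also showed that $\max_kD(n,k)=\Omega(2^{n/5})$ and asked how fast this maximum grows. The Moon–Moser theorem [8] gives the upper bound $O(n3^{n/3})$.

The lower bounds of [3] are stated there to hold for sliding as well. Answering a question of Briański, Felsner, Hodor and Micek [4], Nived and Francis [10] proved $S(n,2)\le4n$. For $k\ge3$, the upper bound recorded in [10] is the trivial $\binom nk$.

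In the related setting of strongly connected pure flag complexes with facets of size $k$, Benedetti and Menara [2] bound the diameter by $O(m^{k-1})$.

### New results

**Theorem 1.** For every fixed $k\ge2$,
$$n^{k-1}e^{-O_k(\sqrt{\log n})}\ \le\ D(n,k),\ S(n,k)\ \le\ O_k(n^{k-1}).$$

The new parts are the lower bound for $k\ge4$ and the upper bound on $S(n,k)$ for $k\ge3$. The exponent remains correct for every sublinear $k$.

**Theorem 2.** There is an absolute constant $C$ with the following property. For every $\varepsilon>0$ there is $m_0$ such that, for all $k\ge2$ and $n\ge m_0k$,
$$(n/k)^{(1-\varepsilon)(k-1)}\ \le\ D(n,k),\ S(n,k)\ \le\ (Cn/k)^{k-1}.$$

For polynomially many tokens we can be more precise.

**Theorem 3.**

(a) For all $2\le k<n$,
$$D(n,k)\le n^3\big(m^{m/(m-1)}/e\big)^k.$$
In particular, $\max_kD(n,k)=O(1.242^n)$.

(b) Fix an integer $r\ge1$ and $\varepsilon>0$. If $n^{1/(r+1)+\varepsilon}\le k=o(n)$, then
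$$D(n,k),\ S(n,k)\ \ge\ \big((1-o(1))\,m/e^r\big)^k.$$

Consequently, both functions equal $(\Theta_\varepsilon(n/k))^k$ for $n^\varepsilon\le k=o(n)$, and
$$D(n,k)=\Big((1+o(1))\frac n{ek}\Big)^k\qquad\text{for } n^{1/2+\varepsilon}\le k=o(n).$$

## 2. Systems

A *system* consists of $k$ variables with disjoint finite domains, together with a symmetric compatibility relation between values of different variables. Its *size* is the total number of values. A *solution* assigns pairwise compatible values to the variables. A *move* passes from one solution to another by changing one variable.

Let $\Delta(n,k)$ be the largest finite distance between two solutions of a system with $k$ variables and size at most $n$.

Given a system, form a graph on its values by making each domain a clique and joining incompatible values. The configurations of this graph are exactly the solutions. Jumps, slides and moves all coincide. For $k\ge2$, adding universal vertices creates no new configurations. Hence
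$$D(n,k),\ S(n,k)\ \ge\ \Delta(n,k).$$
We prove all our lower bounds for $\Delta$.

## 3. A counter with $k$ tokens

The variables will hold $k$ vectors summing to zero. Any $k-1$ of them determine the last, so no information is lost while one variable changes. As in the sphere constructions of Behrend [1] and Gowers and Janzer [6], we enforce the linear relation through inner products.

To obtain motion, we let the values carry the Gram matrix as a label that changes over time. Only $n^{o(1)}$ labels are needed.

### 3.1 The states

Fix $k\ge2$, $d\ge1$ and an odd integer $b\ge3$. Put
$$Q_1=\dots=Q_{k-1}=\{0,\dots,b-1\}^d,\qquad Q_k=\{-(k-1)(b-1),\dots,0\}^d,$$
$$X=\Big\{x\in Q_1\times\dots\times Q_k:\ \sum_i x_i=0\Big\}.$$
Read the $d(k-1)$ coordinates of $x_1,\dots,x_{k-1}$ as the base-$b$ digits of an integer, least significant first. This enumerates $X$ as $x^0,\dots,x^{N-1}$, where $N=b^{d(k-1)}$.

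Fix $1\le\ell\le d(k-1)$. The condition that the first digit different from $b-1$ is the $\ell$-th has the form "$x_i\in B_i^\ell$ for all $i<k$", for suitable sets $B_i^\ell\subseteq Q_i$. Under this condition, $x^{t+1}-x^t$ is a fixed zero-sum tuple $\delta^\ell$.

Put $B_k^\ell=Q_k\cap(Q_k-\delta_k^\ell)$. Then $B_i^\ell+\delta_i^\ell\subseteq Q_i$ for all $i$, and
$$x^t\in\prod_iB_i^\ell\quad\Longrightarrow\quad t<N-1\ \text{ and }\ x^{t+1}=x^t+\delta^\ell.\tag{1}$$
For each $t<N-1$, the hypothesis of (1) holds for exactly one $\ell$.

Let $\Gamma(x)=(\langle x_i,x_j\rangle)_{i,j\le k}$ and $\mathcal G=\{\Gamma(x):x\in X\}$. We use three facts.

* **(G1)** If $y\in\prod_iQ_i$ and $\Gamma(y)\in\mathcal G$, then $y\in X$. Indeed, the entries of $\Gamma(y)$ sum to $\|\sum_i y_i\|^2$, and the entries of every matrix in $\mathcal G$ sum to zero.
* **(G2)** $|\mathcal G|\le(db^2)^{k(k-1)/2}$. The row sums vanish, so a matrix in $\mathcal G$ is determined by its entries with $i\le j<k$. These are integers in $[0,d(b-1)^2]$.
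* **(G3)** $\Gamma(x^t)$ determines the parity of $t$. Since $b$ is odd, $t\equiv\sum_{i<k}\|x_i^t\|^2\pmod 2$. We call a matrix in $\mathcal G$ *even* or *odd* accordingly. In particular, $\Gamma(x^t)\ne\Gamma(x^{t+1})$.

### 3.2 The system

Variable $i$ has two kinds of values.

* A *resting* value is a pair $(\Gamma,y)$ with $\Gamma\in\mathcal G$, $y\in Q_i$ and $\|y\|^2=\Gamma_{ii}$.
* A *moving* value is a tuple $(\ell,\Gamma,\Gamma',y)$ with $\Gamma\ne\Gamma'$ and $y\in B_i^\ell$, such that its *tail* $(\Gamma,y)$ and its *head* $(\Gamma',y+\delta_i^\ell)$ are resting values.

For variables $i<j$, compatibility is defined as follows.

| Value of $i$ | Value of $j$ | Compatible exactly when |
|---|---|---|
| resting $(\Gamma,y)$ | resting $(\Gamma',z)$ | $\Gamma=\Gamma'$ and $\langle y,z\rangle=\Gamma_{ij}$ |
| moving | moving | they have the same $\ell$, compatible tails and compatible heads |
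| moving | resting | the tail of the first is compatible with the second |
| resting | moving | the first is compatible with the head of the second |

We call this system the *counter*. By (G2), its size is at most
$$2dk^2(kb)^d(db^2)^{k^2}.\tag{2}$$

By (G1), the solutions in which every variable rests are exactly
$$R_t=\big((\Gamma(x^t),x_i^t)\big)_{i\le k},\qquad 0\le t<N.$$
In a solution in which every variable moves, the tails form some $R_t$. By (1), the heads then form $R_{t+1}$. There is exactly one such solution for each $t<N-1$, and we call it $M_t$.

**Lemma 4.** There is a walk from $R_0$ to $R_{N-1}$. Every such walk visits $M_0,\dots,M_{N-2}$, and the first visits occur in this order.

*Proof.* Starting from $R_t$, give the variables their values in $M_t$, in the order $1,\dots,k$. Then give them their values in $R_{t+1}$, in the same order. The table shows that every intermediate assignment is a solution. This proves the first statement.

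For the second, we assign a *time* to every solution. The solution $M_t$ has time $t+\frac12$.

Any other solution contains a resting value, and all its resting values have the same matrix $\Gamma_0$. Its moving values, if there are any, share a triple $(\ell,\Gamma,\Gamma')$. Exactly one of $\Gamma,\Gamma'$ equals $\Gamma_0$. Replace all moving values by their tails if $\Gamma=\Gamma_0$, and by their heads otherwise. By the table, the resulting values are pairwise compatible, so they form some $R_t$. The time of the solution is this $t$.

It suffices to show that a move changes the time by at most $\frac12$. Consider a move of variable $i$.

Suppose first that some other variable rests. Then $\Gamma_0$ is unchanged. The tuples in $X$ associated with the two solutions therefore agree outside position $i$. Both sum to zero, so they are equal, and the time is unchanged.

Now suppose that every variable $j\ne i$ has a moving value $(\ell,\Gamma,\Gamma',y_j)$. Let $x$ be the zero-sum tuple with $x_j=y_j$ for $j\ne i$. There are only three candidates for the value of variable $i$:

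1. the moving value $(\ell,\Gamma,\Gamma',x_i)$;
2. the resting value $(\Gamma,x_i)$, which requires $i=k$ by the last row of the table;
3. the resting value $(\Gamma',x_i+\delta_i^\ell)$, which requires $i=1$ by the third row.

Since $k\ge2$, the last two cannot both occur. So one of the two solutions is $M_t$, where $x=x^t$, and the other has time $t$ or $t+1$. ∎

### 3.3 The lower bounds in Theorems 1 and 2

Fix $k$ and let $n$ be large. Take $d=\lceil\sqrt{\ln n}\rceil$. Let $b\ge3$ be the largest odd integer for which (2) is at most $n$.

Since $b^d\le n$, we have $b\le e^{\sqrt{\ln n}}$. By maximality of $b$ and the inequality $b+2\le2b$, we get $n\le b^de^{O_k(\sqrt{\log n})}$. Therefore
$$N=b^{d(k-1)}\ge n^{k-1}e^{-O_k(\sqrt{\log n})}.\tag{3}$$
Lemma 4 gives $\Delta(n,k)\ge N-1$. This proves the lower bound in Theorem 1.

For growing $k$ we combine counters, using the "toll booth" idea of [3].

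**Lemma 5.** If a counter has $k$ variables, size at most $n$ and $N$ states, then
$$\Delta(n+n',k+k')\ge(N-2)\,\Delta(n',k').$$

*Proof.* Take a second system with solutions $A,B$ at distance $\Delta(n',k')$. Add the following constraints between the two systems. A moving value of the first counter variable with even tail matrix is compatible only with the values in $A$. One with odd tail matrix is compatible only with the values in $B$.

The second system moves freely while the counter is at some $R_t$. So there is a walk from $(R_0,A)$ to $(R_{N-1},A)$. By Lemma 4, every such walk visits $(M_0,A),(M_1,B),(M_2,A),\dots$ in order. It therefore travels between $A$ and $B$ at least $N-2$ times. ∎

Now fix an integer $\kappa\ge2$ and let $m=n/k$ be large in terms of $\kappa$. By (3), for each $2\le j<2\kappa$ there is a counter with $j$ variables, size at most $jm$, and
$$N-2\ge m^{(j-1)(1-1/\kappa)}.$$
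If $k<2\kappa$, use one such counter. Otherwise, write $k$ as a sum of integers in $[\kappa,2\kappa)$ and apply Lemma 5 repeatedly. In both cases
$$\Delta(n,k)\ge m^{(k-1)(1-1/\kappa)^2}.$$
Taking $\kappa$ large proves the lower bound in Theorem 2.

**Remark on the error term.** Let $\mathrm{RS}(n)$ be the maximum number of triples on $n$ points such that no six points span three triples [14]. Then $D(n,k)=O_k(n^{k-3}\mathrm{RS}(n))$ for $k\ge3$.

To see this, select every third configuration of a shortest jump sequence. Fix a set $T$ of $k-3$ vertices and consider the triples that complete $T$ to a selected configuration. Two of these triples share at most one point. If three of them met pairwise in three distinct points, those points together with $T$ would form a common neighbour of three selected configurations, which is impossible. So there are at most $\mathrm{RS}(n)$ such triples for each $T$.

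Thus replacing $O_k(\sqrt{\log n})$ by $o(\sqrt{\log n})$ in our lower bound for $D(n,k)$, for any $k\ge3$, would give the same improvement to the Behrend-type bound in the Ruzsa–Szemerédi problem.

## 4. The upper bound for sliding

The bound $D(n,k)\le\binom n{k-1}$ holds because configurations sharing $k-1$ vertices are one jump apart. This fails for slides, so a different argument is needed.

**Proposition 6.** For $2\le k\le n$, we have $S(n,k)\le(4k+19)\,n\binom n{k-2}$.

Since $\binom nj\le m^jk^j/j!\le m^je^k$, this proposition and the bound $D(n,k)\le\binom n{k-1}$ give the upper bounds in Theorems 1 and 2. In this section, all distances are sliding distances.

### 4.1 Two cited results

A vertex outside a set $X$ is *mixed* on $X$ if it has both a neighbour and a non-neighbour in $X$. The set $X$ is a *module* if no vertex is mixed on it.

**Gallai's decomposition [5].** Every nonempty graph $H$ has a rooted tree of modules whose root is $V(H)$ and whose leaves are the singletons. The children of an internal node $X$ partition $X$, and one of the following holds.

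* $X$ is *parallel*: $H[X]$ is disconnected, and the children are its components.
* $X$ is *series*: the complement of $H[X]$ is disconnected, and the children are its components.
* $X$ is *prime*: $H[X]$ and its complement are connected, and the children are the maximal proper modules of $H[X]$. There are at least four children, and the quotient graph on them has only trivial modules.

Moreover, if $X$ is prime, then the non-adjacent pairs with ends in different children of $X$ form one connected component under two-token sliding in $H$. This last statement is Gallai's description of edge classes, applied to the complement of $H$.

**Nived and Francis [10, Theorem 1].** $S(n,2)\le4n$.

### 4.2 Cores and rooms

Let $G$ have $n$ vertices. For an independent set $T$ of size $k-2$, write $G_T=G-N[T]$, where $N[T]$ is the closed neighbourhood of $T$.

Each prime node $X$ of $G_T$ defines a *core*. It is the set of configurations $T\cup\{a,b\}$ with $a,b$ in different children of $X$. The *weight* of the core is the number of children of $X$. A decomposition tree has fewer than $2n$ edges, so
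$$\text{the total weight of all cores is at most }2n\binom n{k-2}.\tag{4}$$

Any two configurations in a core of weight $\rho$ are at distance at most $6\rho$. To see this, take their at most four vertices outside $T$, and add one vertex from every child not yet represented. These at most $\rho+2$ vertices induce a graph with the same prime quotient. Its root is therefore prime, and the children of the root are the traces of the original children. By the two cited results, the distance is at most $4(\rho+2)\le6\rho$.

Call a configuration *prime* if it lies in a core. The *room* $U_a$ of a token $a$ in a configuration $I$ is the component of $G-N[I\setminus\{a\}]$ that contains $a$.

**Lemma 7.** Let $I$ be a configuration that is not prime. For distinct $a,b\in I$, the rooms $U_a,U_b$ are disjoint and have no edges between them, and $U_a\cup U_b$ is a module of $G_{I\setminus\{a,b\}}$. Every configuration one slide away from $I$ has the same rooms as $I$.

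*Proof.* Put $T=I\setminus\{a,b\}$. Let $X$ be the lowest node of $G_T$ containing $a$ and $b$. It is not series, because $a,b$ are non-adjacent. It is not prime, by assumption. So $a$ and $b$ lie in different components $X_a,X_b$ of $G_T[X]$.

Every vertex of $G_T-X$ with a neighbour in $X$ is adjacent to both $a$ and $b$. Hence $U_a=X_a$ and $U_b=X_b$, which proves the first assertion.

Suppose that $a$ slides to $a'$. The room of this token is unchanged. For each other token $b$ we have $a'\in X_a$, so the same argument shows that the room of $b$ is still $X_b$. ∎

**Lemma 8.** In $G_T$, let $P$ be an induced path with at least four vertices. Let $b\notin P$ have no neighbour on $P$, and let $w$ be adjacent to $b$ and mixed on $P$. Then for every $p\in P$, the configuration $T\cup\{b,p\}$ lies in a core of weight at least $|V(P)|$.

*Proof.* Let $X$ be the lowest node containing $b$ and $p$. Since $X$ is a module, $P$ is connected and $b$ has no neighbour on $P$, we have $P\subseteq X$. Then $w\in X$, because $w$ is mixed on $P$. So $b$ and $p$ are non-adjacent but connected within $X$, and $X$ is prime.

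A path with at least four vertices has only trivial modules. A child containing two vertices of $P$ would therefore contain all of $P$. It would then contain $w$, and then $b$, contradicting the choice of $X$. So the vertices of $P$ lie in distinct children. ∎

### 4.3 Proof of Proposition 6

Among the shortest sliding sequences between two given configurations, choose a sequence $I_0,\dots,I_L$ with as many prime configurations as possible.

Consider a maximal run $I_s,\dots,I_{t-1}$ of non-prime configurations. By Lemma 7, these all have the same rooms, and so does $I_t$ if it exists. There are no edges between rooms. Hence each token follows a shortest path within its room, and the moves of different tokens can be interleaved arbitrarily. In particular, a run that ends the sequence has at most $n$ configurations.

Suppose that $I_t$ exists, so that it is prime. Let $P=p_0\dots p_h$ be a longest path followed by a token between $I_s$ and $I_t$. This path is induced, and $t-s\le kh$.

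**Claim.** Some core of weight at least $h$ is within distance $h$ of $I_t$.

*Proof.* If $h\le2$, use a core containing $I_t$. Assume that $h\ge3$.

Reorder the moves so that the last one is $p_{h-1}\to p_h$. By the choice of the sequence, the reordered run still contains no prime configuration. So its last configuration $J=(I_t\setminus\{p_h\})\cup\{p_{h-1}\}$ is non-prime and has the same rooms.

Write $I_t=T\cup\{a,b\}$, where $a,b$ lie in different children of a prime node $X$ of $G_T$. The set $U_a\cup U_b$ is not a module of $G_T$. If it were, its intersection with $X$ would be a module meeting two children, and hence all of $X$. This would contradict the connectivity of $G_T[X]$.

Choose a vertex $w$ of $G_T$ that is mixed on $U_a\cup U_b$. If $w$ has a neighbour in $U_a$, then it is adjacent to $b$, since otherwise it would belong to $U_a$. The same holds with $a$ and $b$ exchanged. Thus $w$ is adjacent to both $a$ and $b$, and it lies in no room. By symmetry, assume that $w$ has a non-neighbour in $U_a$.

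Apply Lemma 7 to $J$. Since $w$ is mixed on $U_a\cup U_b$, it must be adjacent to a token of $J$ outside these two rooms. It has no neighbour in $T$. That token is therefore $p_{h-1}$, and $p_h\in T$. So $w$ is mixed on $P$, and $P$ lies in a third room.

Let $P'$ be a shortest path in $U_a$ from $a$ to a non-neighbour $a'$ of $w$.

* If $P'$ has at least $h$ edges, apply Lemma 8 to $P',b,w$ in $G_T$. It shows that $I_t$ lies in a core of weight greater than $h$.
* Otherwise, slide $a$ to $a'$ in fewer than $h$ moves. Put $T'=(T\setminus\{p_h\})\cup\{a'\}$. The path $P$ and the vertices $b,w$ all lie in $G_{T'}$. By Lemma 8, the resulting configuration $T'\cup\{b,p_h\}$ lies in a core of weight greater than $h$.

This proves the claim. ∎

It follows that, with at most $n$ exceptions, each $I_i$ is within distance $(k+1)\rho$ of some core, where $\rho$ is the weight of that core. The configurations assigned to one core are pairwise at distance at most $(2k+8)\rho$. Since the sequence is shortest, there are at most $(2k+9)\rho$ of them. By (4),
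$$L+1\le n+(2k+9)\cdot2n\binom n{k-2}\le(4k+19)\,n\binom n{k-2}.\qquad∎$$

## 5. Proof of Theorem 3(a)

We use a random ordering, in the spirit of Radhakrishnan's proof of Bregman's theorem [13] and the coding lemma of Paturi, Pudlák and Zane [11].

Given a linear order of $V(G)$, call a configuration a *local minimum* if no jump moves a token to an earlier vertex. The sum of the ranks of the tokens ranges over an interval of length $k(n-k)$. So every configuration is within $k(n-k)$ jumps of a local minimum.

A shortest sequence has at most $2k(n-k)+1\le n^2$ configurations within that distance of any given local minimum. It therefore suffices to find an order with few local minima.

**Lemma 9.** In a uniformly random order, the expected number of local minima is at most
$$\Phi=\prod_{j=1}^{k-1}\Big(1+\frac{j(n-k)}{k(k-1)}\Big).$$

*Proof.* Generate the order from independent uniform times $\tau_v\in[0,1]$. Fix a configuration $I$, and let $A_I$ be the event that $I$ is a local minimum. Explicitly, $A_I$ says two things:

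* each vertex with exactly one neighbour in $I$ is later than that neighbour;
* each vertex outside $I$ with no neighbour in $I$ is later than all of $I$.

For each vertex with at least two neighbours in $I$, choose two of them and call them its *parents*. Let $B_I$ be the event that every such vertex is later than at least one of its parents.

On $A_I\cap B_I$, every vertex outside $I$ either has an earlier neighbour in $I$ or is later than all of $I$. So $I$ consists of the first $k$ vertices chosen by the greedy independent set algorithm. Hence the events $A_I\cap B_I$ are pairwise disjoint.

Both $A_I$ and $B_I$ are increasing in the independent variables $\tau_v$ for $v\notin I$ and $-\tau_u$ for $u\in I$. Harris's inequality [7] states that such events are positively correlated. Therefore
$$\sum_I\Pr(A_I)\Pr(B_I)\le1.$$
It remains to show that $\Pr(B_I)\ge1/\Phi$.

For an enumeration $u_1,\dots,u_k$ of $I$, let $Z_j$ consist of $u_1,\dots,u_j$ and the vertices having both parents among them. The event $B_I\cap\{\tau_{u_1}>\dots>\tau_{u_k}\}$ says exactly that, for every $j$, the vertex $u_j$ is the earliest in $Z_j$. Since $Z_{j-1}\subseteq Z_j\setminus\{u_j\}$, its probability is $\prod_j|Z_j|^{-1}$.

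Over a uniformly random enumeration,
$$\mathbb E|Z_j|\le j+(n-k)\frac{j(j-1)}{k(k-1)}.$$
The function $\prod_jz_j^{-1}$ is convex for positive $z_j$. Summing over enumerations and applying Jensen's inequality gives
$$\Pr(B_I)=k!\,\mathbb E\prod_j|Z_j|^{-1}\ge\frac{k!}{\prod_j\mathbb E|Z_j|}\ge\frac1\Phi.\qquad∎$$

Thus $D(n,k)\le n^2\Phi$. Comparing the sum with an integral,
$$\ln\Phi\le\ln m+k\int_0^1\ln\big(1+(m-1)s\big)\,ds=\ln m+k\Big(\frac{m\ln m}{m-1}-1\Big).$$
This gives the first assertion of Theorem 3(a).

For the second, put $\lambda=0.2165$. The last term above is at most $\lambda n$ precisely when
$$\varphi(m):=(m-1)(\lambda+1/m)-\ln m\ge0.$$
We have $\varphi(1)=0$ and $\varphi'(m)=(\lambda m^2-m+1)/m^2$. So $\varphi$ first increases, then decreases, and then increases again. Its only local minimum on $(1,\infty)$ is at $m=3.1548\ldots$, where $\varphi>0.0005$. Since $e^\lambda<1.242$, the assertion follows. ∎

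## 6. Proof of Theorem 3(b)

We store information in permutations. Their use as a source of many immobile independent sets appears in Nagy [9]. We add a small controller that drives a long list of permutations through a Gray code.

### 6.1 The system

Let $h\ge2$ and $g\ge1$ be integers, chosen below.

**Boards.** A *board* consists of $h$ variables, each with domain $[h]^r\cup\{*\}$. Within a board, two values in $[h]^r$ are compatible if they differ in every coordinate, and $*$ is compatible with everything.

A *state* is a solution of a board that does not use $*$. States are $r$-tuples of permutations, so there are $q=(h!)^r$ of them. No two states differ in just one variable.

List the states lexicographically as $s_0,\dots,s_{q-1}$, writing the $r$ permutations one after another. Encode each value in $[h]^r$ by $w=r\lceil\log_2h\rceil$ bits, so that a state is a string of $hw$ bits.

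We use $g$ boards. The reflected Gray code $\Pi_j$ is a path through all $j$-tuples of states. It is defined recursively, starting from a single point $\Pi_0$. For $a=0,\dots,q-1$, keep board $j$ in state $s_a$ and traverse $\Pi_{j-1}$, forwards if $a$ is even and backwards if $a$ is odd.

The edges of $\Pi_g$ are thus exactly the following changes. Board $j$ switches between $s_a$ and $s_{a+1}$, while boards $1,\dots,j-1$ are at the last vertex of $\Pi_{j-1}$ if $a$ is even, and at its first vertex if $a$ is odd.

**Controller.** Consider the following predicate of a bit $p$ and two strings $z^0,z^1\in\{0,1\}^{hw}$:
$$z^0=s_a\ \text{ and }\ z^1=s_{a+1}\quad\text{for some }a\equiv p\pmod 2.\tag{5}$$
A multitape Turing machine can decide (5) in time $h(\log h)^{O(1)}$. It checks by merge sort that $z^0$ is a state. It computes the lexicographic successor with a bounded number of scans. Finally, $a$ is odd exactly when the last two entries of the last permutation are in decreasing order.

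By Pippenger and Fischer [12], time $t$ on such a machine can be simulated by Boolean circuits of size $O(t\log t)$. So (5) has a circuit of fan-in two and size $h(\log h)^{O(1)}$.

Turn this circuit into a system. Each wire is a Boolean variable, and the output wire has only the value $1$. Each gate is a variable whose values are the at most four consistent assignments to its wires, and it must agree with those wires. Replace the input $p$ by an *address* variable with values $(j,p)\in[g]\times\{0,1\}$.

Next give each of these variables a twin, constrained to take the same value. Finally, give every variable and every twin an extra value $\bot$, which is exempt from all these constraints. The resulting variables form the *controller*. While $\bot$ is forbidden, the controller satisfies (5), and the twins prevent it from moving.

**Clock.** There are two variables $c,c'\in\mathbb Z_4$, with the constraint $c-c'\in\{0,1\}$. A move can change $c$ only by $\pm1$. This constraint permits either change after adjusting $c'$.

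**Probes.** For each bit position $\ell\in[hw]$ there is a *probe* variable. Its values are $\bot$ and the triples $(j,\beta,\sigma)\in[g]\times\{0,1\}^2$.

The remaining constraints are listed below. Each is a conjunction of constraints on two variables.

1. The address $(j,p)$ forces boards $1,\dots,j-1$ to be at the last vertex of $\Pi_{j-1}$ if $p=0$, and at its first vertex if $p=1$.
2. A value $*$ on board $j$ requires $c=2$ and an address of the form $(j,\cdot)$.
3. A value $\bot$ in the controller requires $c=0$.
4. The value $(j,\beta,\sigma)$ of probe $\ell$ requires an address of the form $(j,\cdot)$ and requires $z_\ell^\sigma=\beta$. It also requires the variable holding bit $\ell$ of board $j$ to have a value other than $*$ in which that bit is $\beta$.
5. The value $c=1$ requires every probe to hold a triple with $\sigma=0$. The value $c=3$ requires every probe to hold a triple with $\sigma=1$.

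In particular, the addressed board equals $z^0$ when $c=1$, and equals $z^1$ when $c=3$.

### 6.2 The distance

Call a solution *idle* if $c=c'=0$ and all controller variables and probes equal $\bot$. Idle solutions correspond bijectively to the vertices of $\Pi_g$.

**Lemma 10.** The idle solutions at the two ends of $\Pi_g$ are at finite distance, and this distance is at least $q^g-1$.

*Proof.* An edge of $\Pi_g$ that takes board $j$ from $s_a$ to $s_{a+1}$ can be realised as follows.

* Load the controller, one variable at a time, with the accepting computation for the address $(j,a\bmod2)$ and the strings $z^0=s_a$, $z^1=s_{a+1}$.
* Set the probes to read board $j$ with $\sigma=0$. Advance the clock to $1$ and then to $2$, and clear the probes.
* Set all variables of board $j$ to $*$, and then to their values in $s_{a+1}$.
* Set the probes with $\sigma=1$. Advance the clock to $3$ and then to $0$.
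* Clear the probes and the controller, and set $c'=0$.

Moves are reversible, so the distance is finite.

Conversely, consider any walk between idle solutions. When $c\ne2$ no board uses $*$, so no board can change. Consider a maximal interval of the walk on which $c=2$. Throughout this interval the controller is fixed. Say it holds the address $(j,a\bmod2)$ and the strings $s_a,s_{a+1}$.

By constraint 2, only board $j$ can change in the interval. Just before and just after the interval we have $c\in\{1,3\}$, so at both times board $j$ is in state $s_a$ or $s_{a+1}$. By constraint 1, the net effect on the boards is either nothing or one edge of $\Pi_g$. At least $q^g-1$ such intervals are therefore needed. ∎

### 6.3 Parameters

The system has $gh+K$ variables, where $K=h(\log h)^{O(1)}$ does not depend on $g$. The boards have $gh(h^r+1)$ values. The probes have $4ghw$ values other than $\bot$, and the address and its twin have $4g$. There are at most $5K$ further values. So the size is at most
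$$gh(h^r+4w+5)+5K.$$

Suppose that $n^{1/(r+1)+\varepsilon}\le k=o(n)$. Choose
$$h=\big\lfloor(m-\sqrt m)^{1/r}\big\rfloor,\qquad g=\big\lfloor(k-K)/h\big\rfloor.$$
Then $h\to\infty$ and $h\le n^{1/(r+1)}\le kn^{-\varepsilon}$. Hence
$$k-gh<h+K=o(k/\log n).$$

Add unconstrained one-valued variables until there are exactly $k$ variables. For large $m$ we have $4w+5\le\sqrt m$, so the size is at most
$$ghm+5(k-gh)\le km=n.$$
By Lemma 10 and the inequality $h!\ge(h/e)^h$,
$$\Delta(n,k)+1\ \ge\ (h!)^{rg}\ \ge\ (h^r/e^r)^{gh}\ =\ \big((1-o(1))\,m/e^r\big)^k.$$
The last step uses $h^r=(1-o(1))m$ and $n^{k-gh}=e^{o(k)}$. This proves Theorem 3(b). ∎

## 7. Open questions

We have not determined the exponential growth rate of $\max_kD(n,k)$. Its base lies between $2^{1/5}\approx1.149$, by [3], and $1.242$, by Theorem 3(a).

We also do not know whether the constant $1/e$ persists for $k$ well below $\sqrt n$, or whether $S(n,k)=o(n^{k-1})$ for fixed $k\ge3$.

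## References

1. F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, *Proc. Natl. Acad. Sci. USA* 32 (1946).
2. B. Benedetti and G. Menara, Diameter bounds for complexes that are close to flag or close to normal, arXiv:2611.08071.
3. N. Bousquet, B. Durain, T. Pierron and S. Thomassé, Extremal independent set reconfiguration, *Electron. J. Combin.* 30(3) (2023), P3.8.
4. M. Briański, S. Felsner, J. Hodor and P. Micek, Reconfiguring independent sets on interval graphs, *MFCS 2021*.
5. T. Gallai, Transitiv orientierbare Graphen, *Acta Math. Acad. Sci. Hungar.* 18 (1967).
6. W. T. Gowers and B. Janzer, Generalizations of the Ruzsa–Szemerédi and rainbow Turán problems for cliques, *Combin. Probab. Comput.* 30 (2021).
7. T. E. Harris, A lower bound for the critical probability in a certain percolation process, *Proc. Cambridge Philos. Soc.* 56 (1960).
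8. J. W. Moon and L. Moser, On cliques in graphs, *Israel J. Math.* 3 (1965).
9. Z. L. Nagy, On the number of $k$-dominating independent sets, arXiv:1504.03224.
10. Nived J. M. and M. C. Francis, A linear upper bound on the number of moves required for independent set reconfiguration with two sliding tokens, arXiv:2608.13130.
11. R. Paturi, P. Pudlák and F. Zane, Satisfiability coding lemma, *Chicago J. Theoret. Comput. Sci.* (1999).
12. N. Pippenger and M. J. Fischer, Relations among complexity measures, *J. ACM* 26 (1979).
13. J. Radhakrishnan, An entropy proof of Bregman's theorem, *J. Combin. Theory Ser. A* 77 (1997).
14. I. Z. Ruzsa and E. Szemerédi, Triple systems with no six points carrying three triangles, *Colloq. Math. Soc. János Bolyai* 18 (1978).
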